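\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\fr}{\mathfrak{R}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\inn}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of propagation of chaos]{A Short Proof of Quantitative Propagation of Chaos in the Bimolecular Chemical Reaction-Diffusion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
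We consider $N$ Brownian particles on the torus which carry chemical types and react in pairs. Lim, Lu and Nolen proved that the normalized relative entropy between the law of this system and the tensorized mean field limit remains of order $1/N$ if it starts at that order. We give a short proof of their estimate, with an explicit constant and without assuming exchangeability. A Feynman--Kac identity replaces the regularity theory of the $N$-particle equation. The large deviation estimate on which the original proof rests is replaced by an absorption argument, which works because the conditional variance of a centered pair sum is controlled by another centered pair sum.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a system of $N$ particles that diffuse and react. Particle $i$ has a position $X^i_t\in\T^d$ and a type $\Xi^i_t\in\{1,\dots,n\}$. Its position is a Brownian motion whose diffusivity depends on its type. For each reaction
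\[
S_k+S_l\xrightarrow{\;R\;}S_{k'}+S_{l'}
\]
in a given network, two particles of types $k,l$ at positions $x,x'$ change to types $k',l'$ at rate $N^{-1}\Phi_R(x-x')$. As $N\to\infty$, the system is described by a nonlocal reaction-diffusion equation for a density $\bar\rho=(u_1,\dots,u_n)$. For example, under the single reaction $S_1+S_2\to2S_3$, the first component solves
\[
\partial_tu_1=\tfrac12\sigma(1)^2\Delta u_1-u_1\,(\Phi*u_2).
\]

Lim, Lu and Nolen \cite{LLN20} made this limit quantitative. Let $H(t)$ be the relative entropy of the $N$-particle law with respect to $\bar\rho(t)^{\otimes N}$. Their main theorem says that
\begin{equation}\label{intro}
1+H(t)\le e^{Ct}\,(1+H(0)),\qquad 0\le t\le T,
\end{equation}
with $C$ independent of $N$. Our objective is a simpler proof of this theorem.

Limit theorems for reacting particles go back to Kurtz \cite{Kur71} in the well-mixed case, and to \cite{DFL86,Oel89} in the presence of diffusion. The argument of \cite{LLN20} follows the relative entropy method of Yau \cite{Yau91}, in the mean field form due to Jabin and Wang \cite{JW18}. It has two parts. First one differentiates $H(t)$, which requires regularity and positivity of the $N$-particle density. Then one controls the derivative by the estimate
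\begin{equation}\label{JW}
\sup_{N\ge2}\int\exp\Big(\frac1N\sum_{i\ne j}f(y_i,y_j)\Big)\,d\mu^{\otimes N}<\infty,
\end{equation}
valid when $f$ is uniformly small and has $\mu$-mean zero in each variable.

Several proofs of \eqref{JW} are known. Jabin and Wang expand the exponential and count the surviving terms. Guo, Liang and Wang shortened that proof by means of generating functions; we know their work only from the account in \cite{Che26}. In \cite{LLN20}, all moments of the sum are bounded by two applications of Rio's sharp martingale inequality \cite{Rio09}. Lim and Zhang \cite{LZ25} derive a nonlinear version from the second order concentration inequality of \cite{GS20}. One can also decouple the sum \cite{dlPG99} and then apply concentration inequalities for independent variables. Decoupling \cite{DGR26} and graph expansions \cite{WZ26} also reach singular kernels, which we do not consider.

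Our proof shortens both parts. For the first, we show that $\bar\rho^{\otimes N}$ is exactly the law of the particle system under a Feynman--Kac weight. The integrated form of Yau's inequality follows at once, and the $N$-particle density is never differentiated. For the second, we bound all centered pair sums simultaneously. If $M$ is the largest of their expectations under the $N$-particle law, then
\[
\tfrac14M\le H+\tfrac1{32}+\tfrac18M,
\]
and the last term is absorbed on the left. This step uses only the variational formula for entropy and the inequality $e^s\le1+s+s^2$ for $|s|\le1$. It needs no higher moments, no counting, no decoupling and no outside concentration theorem.

Most ingredients are classical. Feynman--Kac weights are a common companion of entropy bounds in hydrodynamic limits \cite{KL99}. We split a pair sum into martingale increments as in \cite{LLN20}, and compensate its exponential by the conditional variance as in Freedman \cite{Fre75}. The kernel which represents this variance appears in Hall's central limit theorem \cite{Hal84}, and Houdr\'e and Reynaud-Bouret \cite{HR03} estimate the variance by Talagrand's inequality. The step we have not seen elsewhere is to absorb the variance, by taking a supremum over kernels, instead of estimating it.

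Section \ref{setting} sets up the model and states the result. Section \ref{generator} gives the generator and the Feynman--Kac identity. The theorem is proved in Section \ref{proof}, using an inequality for pair sums which is established in Section \ref{pair}. The appendix, Section \ref{appendix}, constructs the solution of the limit equation and bounds it above and below.

\section{Settings and the Main Result}\label{setting}

\subsection{The reaction network and notations}

Let $\fs=\{1,\dots,n\}$ be the set of types and $\fr$ a finite set of reactions $R:(k,l)\to(k',l')$. In any expression indexed by $R$, the letters $k,l,k',l'$ denote its inputs and outputs. Fix $\sigma:\fs\to(0,\infty)$ and bounded, even, nonnegative Borel functions $\Phi_R$ on $\T^d$, and put
\[
\kappa=\|\Phi\|_{L^\infty}=\sum_{R\in\fr}\|\Phi_R\|_{L^\infty}.
\]
The state of one particle is $y=(x,\xi)\in\Pi=\T^d\times\fs$, and that of the system is $\by=(y_1,\dots,y_N)\in\Pi^N$. Densities on $\Pi$ are taken with respect to the product $m$ of Lebesgue measure and counting measure, and are identified with the measures they define. We write $\chi_k$ for the indicator of type $k$, and $\inn{\varphi,\nu}=\int\varphi\,d\nu$.

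\subsection{The particle system}

Take independent Brownian motions $B^i$ and unit rate Poisson processes $E_R^{ij}$, for $i\ne j$ and $R\in\fr$, all independent of the initial state. The process $\bY_t=(X^i_t,\Xi^i_t)_{i\le N}$ is defined by $dX^i_t=\sigma(\Xi^i_t)\,dB^i_t$ and the following rule: at each jump of
\[
E_R^{ij}\Big(\frac1N\int_0^t\chi_k(\Xi^i_s)\chi_l(\Xi^j_s)\,\Phi_R(X^i_s-X^j_s)\,ds\Big),
\]
the types of particles $i$ and $j$ become $k'$ and $l'$, respectively. The total jump rate is at most $N\kappa$. Hence $\bY$ can be built one jump at a time, as a measurable function of $\bY_0$ and the noise. We denote the law of the noise by $\mathbb W$ and the law of $\bY_t$ by $\rho_N(t)$.

\subsection{Relative entropy}

For probability measures $P,Q$ on a Polish space, let $\mch(P\|Q)=\int\log\frac{dP}{dQ}\,dP$ if $P\ll Q$, and $\mch(P\|Q)=\infty$ otherwise. On $\Pi^N$ we set $\mch_N=\mch/N$. We use the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE97}:
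\begin{equation}\label{DV}
\mch(P\|Q)=\sup_{\Psi\text{ bounded Borel}}\big\{\inn{\Psi,P}-\log\inn{e^\Psi,Q}\big\}.
\end{equation}

\subsection{Main result}

Write $u_\xi(t,x)=\bar\rho(t,x,\xi)$ and $A=\frac12\sigma(\xi)^2\Delta_x$. The mean field equation is
\begin{equation}\label{MFE}
\partial_t\bar\rho=A\bar\rho+\bar T(\bar\rho),\qquad\bar\rho(0)=\bar\rho_0,
\end{equation}
where
\begin{equation}\label{T}
\bar T(\bar\rho)(\cdot,\xi)=\sum_{R\in\fr}\Big[(\chi_{k'}-\chi_k)(\xi)\,u_k\,(\Phi_R*u_l)+(\chi_{l'}-\chi_l)(\xi)\,u_l\,(\Phi_R*u_k)\Big].
\end{equation}
Summing over $\xi$ shows that $\int\bar T(\bar\rho)\,dm=0$. A solution is a curve in $C([0,\infty);L^1(\Pi))$ which satisfies \eqref{MFE} when tested against trigonometric polynomials. Fourier mode by Fourier mode, this is equivalent to Duhamel's formula, so these are the mild solutions of \cite{LLN20}.

Let $\bar\rho_0$ be a probability density with $0<\inf\bar\rho_0\le\sup\bar\rho_0<\infty$. By Proposition \ref{wellposed}, the solution exists, is unique, and consists of probability densities satisfying
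\begin{equation}\label{bounds}
e^{-2\kappa t}\inf\bar\rho_0\le\bar\rho(t)\le e^{2\kappa t}\sup\bar\rho_0.
\end{equation}
We fix a Borel version for which \eqref{bounds} holds at every point. For each $T>0$ there is then a constant $C_T\ge1$ such that
\begin{equation}\label{comp}
u_k\le C_T\,u_{k'}\quad\text{and}\quad u_l\le C_T\,u_{l'}\qquad\text{on }[0,T]\times\T^d,\text{ for all }R\in\fr.
\end{equation}
For instance, $C_T=e^{4\kappa T}\sup\bar\rho_0/\inf\bar\rho_0$ will do. Put $\bar\rho_N=\bar\rho^{\otimes N}$.

\begin{theorem}\label{main}
Let $\bar\rho_0$ be as above, let $T>0$, and set $\Lambda_T=48\,C_T^2$. For every $N\ge2$, every initial law $\rho_N(0)$ on $\Pi^N$ and every $t\in[0,T]$,
\begin{equation}\label{result}
\mch_N(\rho_N\|\bar\rho_N)(t)\le\frac{e^{t\Lambda_T\|\Phi\|_{L^\infty}}-1}{N}+e^{t\Lambda_T\|\Phi\|_{L^\infty}}\,\mch_N(\rho_N\|\bar\rho_N)(0).
\end{equation}
\end{theorem}

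\begin{rem}
This is the main theorem of \cite{LLN20}, without its assumption that $\rho_N(0)$ is symmetric. The constant $\Lambda_T$ obtained there is likewise quadratic in the comparability constant $C_T$. For symmetric initial laws, propagation of chaos follows from \eqref{result} by the monotonicity of normalized entropy under taking marginals and Pinsker's inequality, exactly as in \cite{LLN20}.
\end{rem}

\section{The Generator and the Tensorized Law}\label{generator}

\subsection{Generator of the process}

Let $\Theta_R^{ij}\by$ be the state obtained from $\by$ by setting $(\xi_i,\xi_j)=(k',l')$. Define $\mathcal L_N=A_N+S_N$, where $A_N=\frac12\sum_i\sigma(\xi_i)^2\Delta_{x_i}$ and
\[
S_N\varphi(\by)=\frac1N\sum_{i\ne j}\sum_{R\in\fr}\Phi_R(x_i-x_j)\,\chi_k(\xi_i)\chi_l(\xi_j)\,\big[\varphi(\Theta_R^{ij}\by)-\varphi(\by)\big].
\]
By It\^o's formula, $\varphi(\bY_t)-\int_0^t\mathcal L_N\varphi(\bY_s)\,ds$ is a martingale whenever $\varphi$ is smooth in the positions.

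As test functions we use the span $\mcd$ of the products $\phi_1(y_1)\cdots\phi_N(y_N)$ in which each $\phi_i$ is the indicator of a type times a real Fourier mode. These products are eigenfunctions of $A_N$, and $\mcd$ is dense in $C(\Pi^N)$.

\subsection{A Feynman--Kac identity}

For $t\le T$, $y=(x,\xi)$ and $y'=(x',\xi')$, set
\[
b_t(y,y')=\sum_{R\in\fr}\Phi_R(x-x')\big[\chi_{k'}(\xi)\chi_{l'}(\xi')-\chi_k(\xi)\chi_l(\xi')\big]\frac{u_k(t,x)\,u_l(t,x')}{u_\xi(t,x)\,u_{\xi'}(t,x')}.
\]
By \eqref{comp}, each summand is a difference of two numbers in $[0,C_T^2\|\Phi_R\|_{L^\infty}]$. Thus $|b_t|\le\beta:=C_T^2\kappa$. Next let
\[
c_t(y,y')=b_t(y,y')+b_t(y',y),\qquad a_t(y)=\inn{c_t(y,\cdot),\bar\rho(t)}.
\]
Since $\Phi_R$ is even, the two terms of $c_t$ contribute to $a_t\bar\rho(t)$ exactly the two terms of \eqref{T}. Therefore
\begin{equation}\label{a}
a_t\,\bar\rho(t)=\bar T(\bar\rho(t)),\qquad\inn{a_t,\bar\rho(t)}=0,\qquad|a_t|,\,|c_t|\le2\beta.
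\end{equation}
Finally, define the bounded potential
\begin{equation}\label{V}
V_t(\by)=\frac1N\sum_{i<j}c_t(y_i,y_j)-\sum_ia_t(y_i).
\end{equation}
Let $\bar{\mathbb P}=\bar\rho_N(0)\otimes\mathbb W$, with expectation $\bar{\mathbb E}$. Under $\bar{\mathbb P}$, the process $\bY$ is the interacting system started from the product law.

\begin{proposition}\label{FK}
For every $t\le T$ and every bounded Borel function $\varphi$ on $\Pi^N$,
\[
\bar{\mathbb E}\Big[e^{-\int_0^tV_s(\bY_s)\,ds}\,\varphi(\bY_t)\Big]=\inn{\varphi,\bar\rho_N(t)}.
\]
\end{proposition}

\begin{proof}
Each side defines a bounded family of measures $\nu_t$ starting from $\bar\rho_N(0)$. We check that both families satisfy
\begin{equation}\label{weak}
\inn{\varphi,\nu_t}=\inn{\varphi,\nu_0}+\int_0^t\inn{(\mathcal L_N-V_s)\varphi,\nu_s}\,ds,\qquad\varphi\in\mcd.
\end{equation}
For the left side, this is It\^o's formula. For the right side, \eqref{MFE}, \eqref{a} and the product rule give
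\[
\frac d{dt}\inn{\varphi,\bar\rho_N}=\Big\langle A_N\varphi+\sum_ia_t(y_i)\varphi,\ \bar\rho_N\Big\rangle.
\]
Moreover,
\[
\inn{S_N\varphi,\bar\rho_N}=\frac1N\sum_{i\ne j}\inn{b_t(y_i,y_j)\varphi,\bar\rho_N}.
\]
Indeed, after summing over $\xi_i$ and $\xi_j$, the $(i,j,R)$ term on either side is the integral of
\[
N^{-1}\Phi_R(x_i-x_j)\,u_k(t,x_i)\,u_l(t,x_j)\big[\varphi|_{(\xi_i,\xi_j)=(k',l')}-\varphi|_{(\xi_i,\xi_j)=(k,l)}\big]
\]
against $dx_i\,dx_j\prod_{r\ne i,j}\bar\rho(t,dy_r)$. By \eqref{V}, these two identities yield \eqref{weak}.

Let $w_t$ be the difference of the two families. For an eigenfunction $\varphi$ of $A_N$, variation of constants in \eqref{weak} gives
\[
\inn{\varphi,w_t}=\int_0^t\inn{(S_N-V_s)e^{(t-s)A_N}\varphi,w_s}\,ds,
\]
and by linearity this holds for all $\varphi\in\mcd$. In the supremum norm, $e^{tA_N}$ is a contraction and $S_N-V_s$ is bounded by some constant $K$. Since $\mcd$ is dense, $\|w_t\|_{TV}\le K\int_0^t\|w_s\|_{TV}\,ds$. Hence $w_t=0$.
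\end{proof}

\section{Proof of the Main Result (Theorem \ref{main})}\label{proof}

Put $H(t)=\mch(\rho_N(t)\|\bar\rho_N(t))$. We may assume that $H(0)<\infty$.

\subsection{Growth of the relative entropy}

Let $\mathbb P=\rho_N(0)\otimes\mathbb W$, so that $\mch(\mathbb P\|\bar{\mathbb P})=H(0)$. Given a bounded Borel function $\Psi$ on $\Pi^N$, apply \eqref{DV} to $\mathbb P$, $\bar{\mathbb P}$ and the random variable $\Psi(\bY_t)-\int_0^tV_s(\bY_s)\,ds$. Proposition \ref{FK} evaluates the exponential moment, and we obtain
\[
\inn{\Psi,\rho_N(t)}-\int_0^t\inn{V_s,\rho_N(s)}\,ds-\log\inn{e^\Psi,\bar\rho_N(t)}\le H(0).
\]
Taking the supremum over $\Psi$ and using \eqref{DV} again,
\begin{equation}\label{Yau}
H(t)\le H(0)+\int_0^t\inn{V_s,\rho_N(s)}\,ds.
\end{equation}

\subsection{Estimating the potential}

Let $\mu$ be a probability measure on $\Pi$. Call a Borel function $f$ on $\Pi^2$ \emph{centered} if $\inn{f(y,\cdot),\mu}=\inn{f(\cdot,y),\mu}=0$ for every $y$. Let $\mcu$ be the class of all pair sums
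\[
U(\by)=\frac1N\sum_{i<j}f_{ij}(y_i,y_j),\qquad f_{ij}\text{ centered},\quad|f_{ij}|\le1.
\]
The following lemma is proved in the next section.

\begin{lemma}\label{key}
For every probability measure $P$ on $\Pi^N$ and every $U\in\mcu$,
\[
\inn{U,P}\le8\,\mch(P\|\mu^{\otimes N})+\tfrac14.
\]
\end{lemma}

Take $\mu=\bar\rho(t)$ and $f_t(y,y')=c_t(y,y')-a_t(y)-a_t(y')$. By the definition of $a_t$ and \eqref{a}, the symmetric function $f_t$ is centered and $|f_t|\le6\beta$. Each index belongs to $N-1$ pairs, so \eqref{V} can be rewritten as
\[
V_t(\by)=\frac1N\sum_{i<j}f_t(y_i,y_j)-\frac1N\sum_ia_t(y_i).
\]
The first term is $6\beta$ times an element of $\mcu$, and the second is at most $2\beta$ in absolute value. Lemma \ref{key} therefore gives
\begin{equation}\label{Vbound}
\inn{V_t,\rho_N(t)}\le6\beta\big(8H(t)+\tfrac14\big)+2\beta\le48\beta\,(1+H(t)).
\end{equation}

\subsection{Conclusion}

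The function $\psi(t)=1+H(0)+\int_0^t\inn{V_s,\rho_N(s)}\,ds$ is Lipschitz on $[0,T]$. By \eqref{Yau} we have $1+H\le\psi$, so \eqref{Vbound} gives $\psi'\le48\beta\psi$ almost everywhere. Consequently
\[
1+H(t)\le e^{48\beta t}\,(1+H(0)).
\]
Since $48\beta=\Lambda_T\|\Phi\|_{L^\infty}$, subtracting $1$ and dividing by $N$ yields \eqref{result}. \qed

\section{The Inequality for Pair Sums (Proof of Lemma \ref{key})}\label{pair}

The kernels $f_{ij}$ were allowed to depend on the pair so that $\mcu$ contains the off-diagonal part of its own conditional variances. This is what closes the estimate.

\begin{proof}[Proof of Lemma \ref{key}]
Let $M=\sup_{U\in\mcu}\inn{U,P}$, which is finite because $|U|\le N/2$. Fix $U\in\mcu$ and write $U=\sum_{r=2}^ND_r$, with
\[
D_r=\frac1N\sum_{i<r}f_{ir}(y_i,y_r),\qquad v_r=\int D_r^2\,\mu(dy_r).
\]
We have $|D_r|\le1$ and $\int D_r\,\mu(dy_r)=0$, and $v_r$ depends only on $y_1,\dots,y_{r-1}$. From $e^s\le1+s+s^2$ for $|s|\le1$,
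\[
\int e^{D_r/4-v_r/16}\,\mu(dy_r)\le(1+v_r/16)\,e^{-v_r/16}\le1.
\]
Integrating over $y_N,y_{N-1},\dots,y_2$ in this order shows that $\exp(\frac14U-\frac1{16}\sum_rv_r)$ has $\mu^{\otimes N}$-integral at most $1$. By \eqref{DV},
\begin{equation}\label{onestep}
\tfrac14\inn{U,P}\le\mch(P\|\mu^{\otimes N})+\tfrac1{16}\Big\langle\sum_rv_r,P\Big\rangle.
\end{equation}

Now expand the squares $D_r^2$. In $\sum_rv_r$ there are $\binom N2$ diagonal terms, each at most $N^{-2}$. Hence
\[
\sum_rv_r\le\frac12+\frac2N\sum_{i<j}g_{ij}(y_i,y_j),\qquad g_{ij}(y,y')=\frac1N\sum_{r>j}\int f_{ir}(y,z)\,f_{jr}(y',z)\,\mu(dz).
\]
Clearly $|g_{ij}|\le1$, and $g_{ij}$ is centered by Fubini's theorem. So the pair sum built from the $g_{ij}$ belongs to $\mcu$, and $\inn{\sum_rv_r,P}\le\frac12+2M$. Inserting this into \eqref{onestep} and taking the supremum over $U$, we find
\[
\tfrac14M\le\mch(P\|\mu^{\otimes N})+\tfrac1{32}+\tfrac18M.
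\]
Thus $M\le8\,\mch(P\|\mu^{\otimes N})+\frac14$.
\end{proof}

\begin{rem}
The proof works on any Polish space. Choosing $P$ proportional to $e^{U/8}\mu^{\otimes N}$ in the lemma gives $\inn{e^{U/8},\mu^{\otimes N}}\le e^{1/32}$. So the argument also proves \eqref{JW} for centered $f$ with $|f|\le1/16$, although we do not need this.
\end{rem}

\section{Appendix: Well-posedness of the Mean Field Equation}\label{appendix}

\begin{proposition}\label{wellposed}
Let $\bar\rho_0$ be a bounded probability density on $\Pi$. Then \eqref{MFE} has a unique solution. It consists of probability densities and satisfies \eqref{bounds}.
\end{proposition}

\begin{proof}
Set $\Gamma(u)=\bar T(u)+2\kappa u$. Equation \eqref{MFE} is equivalent to
\begin{equation}\label{duhamel}
u(t)=e^{-2\kappa t}e^{tA}\bar\rho_0+\int_0^te^{-2\kappa(t-s)}e^{(t-s)A}\,\Gamma(u(s))\,ds.
\end{equation}
Since $\|\Phi_R*h\|_{L^\infty}\le\|\Phi_R\|_{L^\infty}\|h\|_{L^1}$, the map $\Gamma$ is Lipschitz on bounded subsets of $L^1(\Pi)$. Uniqueness follows from Gr\"onwall's lemma.

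If $u$ is a probability density, then $0\le\Phi_R*u_\xi\le\|\Phi_R\|_{L^\infty}$, and \eqref{T} gives
\[
0\le\Gamma(u)\le4\kappa\sup u,\qquad\int\Gamma(u)\,dm=2\kappa.
\]
Consider the curves of probability densities in $C([0,T];L^1(\Pi))$ which satisfy \eqref{bounds}. They form a closed set containing the constant curve $\bar\rho_0$. The heat semigroup $e^{tA}$ preserves order, constants and mass, so the right side of \eqref{duhamel} maps this set into itself. Indeed, the lower bound comes from $\Gamma\ge0$, and the mass and the upper bound come from
\[
e^{-2\kappa t}+\int_0^t2\kappa\,e^{-2\kappa(t-s)}\,ds=1,\qquad e^{-2\kappa t}+\int_0^t4\kappa\,e^{-2\kappa(t-s)}e^{2\kappa s}\,ds=e^{2\kappa t}.
\]
For large $\lambda$, the map is a contraction in the norm $\sup_te^{-\lambda t}\|u(t)\|_{L^1}$. Its fixed point is the required solution on $[0,T]$, and $T$ is arbitrary.
\end{proof}

\end{document}
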